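\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gf}{G_{\rm flavor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{\Large\bf Classification of symplectic modular flavor symmetries\\ in three-family heterotic string vacua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the non-Abelian flavor symmetries that the symplectic modular group $Sp(2h+2,\Z)$ can provide for three families in heterotic string theory with standard embedding. The classification holds for all Hodge numbers and at every non-singular point of moduli space, and it includes all worldsheet instantons. Up to overall phases, a group under which the families form an irreducible triplet is a subgroup of $\Delta(96)$, $\Z_6^2\rtimes S_3$, $PSL(2,7)$ or the Hessian group $\Sigma(216)$. This excludes $A_5$ and all $\Delta(3n^2)$, $\Delta(6n^2)$ with $n=5$ or $n\geq7$. For $h=3$, unimodularity of the period lattice reduces $\Sigma(216)$ to $\Sigma(36)$. Both lists are attained by explicit lattices and local prepotentials, although we realize only some of the groups on compact threefolds. We also derive the accompanying restrictions on $R$-symmetry, CP violation and finite modular groups.
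\end{abstract}

\tableofcontents

\section{Introduction}

Many models of quark and lepton flavor place the three families in a triplet of a finite group \cite{Ishimori}. The candidates include $A_4$, $S_4$, $A_5$ and the infinite series $\Delta(3n^2)$ and $\Delta(6n^2)$, and several of them arise as quotients of the modular group \cite{Toorop,Feruglio}. In field theory the group can be chosen freely. In string theory it is fixed by the compactification, so one can ask which candidates are possible at all.

On toroidal orbifolds, flavor groups have been determined geometry by geometry \cite{KNPRR,NonAb}, and they combine with CP and modular transformations \cite{Baur}. For Calabi-Yau (CY) threefolds with standard embedding, Ishiguro, Kobayashi and Otsuka \cite{IKO} placed the flavor group inside $Sp(2h+2,\Z)$, where $h$ is the number of complex structure or K\"ahler moduli, and combined it with CP and $R$-symmetry. They used the classical prepotential and found groups such as $S_3$, $S_4$ and $T'$ in examples. Quantum corrections and general threefolds were left open.

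Later work has treated instanton corrections in asymptotic regions \cite{IKNO}, selection rules and textures at large volume \cite{Dong1,Dong2}, and Coxeter symmetries of the prepotential \cite{Kaleido}. There is also an earlier scan of the generic symmetries of complete intersection quotients \cite{LM}. All of these concern particular threefolds or particular regions of moduli space.

In this paper we determine the possible flavor groups without choosing a threefold or a region. The periods take values in a lattice, and this forces every non-singlet multiplet to come with its Galois conjugates. The constraint survives the removal of vector-like pairs, so it is controlled by the net number of families, however large $h$ is. With three families there is no room for conjugates, and a finite list of groups remains (Result~\ref{res:main}). We show that lattices and local special geometry allow every group on the list. We also find that the $S_4$ triplet of K\"ahler-sector families in Ref.~\cite{IKO} is not an unbroken modular symmetry at large volume.

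Several of our tools are known. Integrality of a charge lattice was used in Ref.~\cite{Baykara} to bound cyclic symmetries in extended supergravity, with bounds that grow with the rank. The splitting of cohomology by discrete symmetries is familiar from flux vacua \cite{DGKT,GvdH}. The maximal finite rational symplectic groups of small degree are classified in Ref.~\cite{Kirschmer}. The group-theoretic step of Sec.~\ref{sec:groups} could be extracted from that classification, but we give a direct proof. Our contribution is the reduction of the three-family problem to this step, the refinement over the integers, the proof that the lists are attained, and the consequences for flavor models.

Sec.~\ref{sec:2} contains the classification. In Sec.~\ref{sec:3} we construct lattices that attain it and compare it with compact threefolds. We conclude in Sec.~\ref{sec:con}. The lattices for the Hessian groups are given in Appendix~\ref{app}.

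\section{Exact symplectic modular flavor symmetry}
\label{sec:2}

Sec.~\ref{sec:setup} collects the physical input. In Sec.~\ref{sec:galois} we derive the Galois constraint, and in Secs.~\ref{sec:groups} and \ref{sec:unimod} we solve it for three families. Yukawa couplings and CP are discussed in Sec.~\ref{sec:CP}. Sec.~\ref{sec:modular} extends the argument to spontaneously broken $SL(2,\Z)$ symmetries.

\subsection{Symplectic structure and unbroken symmetries}
\label{sec:setup}

We work at string tree level and exactly in $\alpha'$. Consider either moduli sector, with coordinates $u^i$, $i=1,\dots,h$. The period vector $\Pi=(X^I,{\cal F}_I)$ takes values in $\Lambda\otimes\C$, where $\Lambda\simeq\Z^{2h+2}$ carries a unimodular alternating form $\langle\ ,\ \rangle$ \cite{Strominger,CdlO}. For the complex structure moduli, $\Lambda$ is the third integral cohomology modulo torsion. For the K\"ahler moduli it is the lattice supplied by mirror symmetry, and ${\cal F}$ includes all instantons.

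At a non-singular point, special geometry gives the Hodge decomposition
\begin{equation}
\Lambda\otimes\C=H^{3,0}\oplus H^{2,1}\oplus H^{1,2}\oplus H^{0,3}.
\label{eq:hodge}
\end{equation}
Here $H^{3,0}$ is spanned by $\Pi$, $H^{2,1}$ is spanned by $D_i\Pi=(\partial_i+\partial_iK)\Pi$, and $H^{q,p}=\overline{H^{p,q}}$. The Hodge norm
\begin{equation}
\|q\|^2=e^K\left(|Z|^2+K^{i\bar j}D_iZ\,\overline{D_jZ}\right),\qquad Z=\langle q,\Pi\rangle,
\label{eq:norm}
\end{equation}
is positive definite on $\Lambda\otimes\mathbb{R}$.

A symplectic modular transformation is an element $g\in Sp(\Lambda)$ with
\begin{equation}
g\,\Pi(u)=f(u)\,\Pi(\tilde u).
\label{eq:duality}
\end{equation}
It is unbroken in the vacuum $u$ if $\tilde u=u$. It then preserves Eqs.~(\ref{eq:hodge}) and (\ref{eq:norm}), so every group $G$ of unbroken transformations is finite. We allow $G$ to act on both sectors at once. In each sector let $\chi$ be its character on $H^{3,0}$ and $\rho$ its representation on $H^{2,1}$. Then
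\begin{equation}
\Lambda\otimes\C\simeq\chi\oplus\rho\oplus\bar\rho\oplus\bar\chi .
\label{eq:rep}
\end{equation}
Differentiating Eq.~(\ref{eq:duality}) gives $\partial\tilde u/\partial u=\chi^{-1}\rho$ at the fixed point.

The matter fields $A^i$ of a sector have the metric $e^{(K'-K)/3}K_{i\bar j}$, where a prime refers to the other sector. Their superpotential is the cubic form $y(A)=\langle\Pi,\partial_i\partial_j\partial_k\Pi\rangle A^iA^jA^k$ \cite{DKL}. The action is therefore invariant under $A\to(f/f')^{1/3}(\partial\tilde u/\partial u)A$; compare Ref.~\cite{IKO}. At the fixed point,
\begin{equation}
A\to\chi^{-2/3}\chi'^{-1/3}\rho\,A,\qquad y(\rho A)=\chi\,y(A),\qquad W\to(\chi\chi')^{-1}W .
\label{eq:matter}
\end{equation}
Thus the matter fields transform by $\rho$ up to a family-independent phase, and $\chi\chi'$ describes the $R$-symmetry.

The fermions acquire a further factor $(\chi\chi')^{1/2}$. Those in $\overline{27}$ transform by $\eta\rho_{\rm cs}$ and those in $27$ by $\eta^{-1}\rho_{\rm ks}$, where $\eta^6=\chi_{\rm ks}/\chi_{\rm cs}$.\footnote{The choice of root is the freedom to compose with the center of $E_6$ and fermion parity. The same root occurs in both sectors, because the two chiralities of a given gauge representation come from Ramond ground states with the same left-moving $U(1)$ charge.} After vector-like pairs are canceled, the families form the virtual representation
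\begin{equation}
{\cal R}=\pm\left(\rho_{\rm cs}-\bar\rho_{\rm ks}\right)
\label{eq:net}
\end{equation}
up to the phase $\eta$. For a geometric symmetry this is the equivariant index $\pm(H^{2,1}-H^{2,2})$.

We say that there are $N$ families if ${\cal R}$ is a true representation of dimension $N$. This is necessary if all vector-like pairs are to become massive with $G$ unbroken. Everything below also holds for ${\cal R}=\rho$, which is the convention of Ref.~\cite{IKO}, where only one sector is kept.

These statements are our only physical input. Accidental symmetries of the cubic action, and the extra gauge symmetries of orbifold and Gepner points, need not act on $\Lambda$ and are outside the classification.

\subsection{Galois partners and $R$-symmetry}
\label{sec:galois}

The character of $\Lambda\otimes\C$ is integer-valued. Hence an irreducible representation $r$ and any Galois conjugate $r^\sigma$ occur in it equally often.

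Let $d=\dim r\geq2$, and let $m(r)$ be the multiplicity of $r$ in ${\cal R}$. By Eq.~(\ref{eq:rep}), the multiplicity of $r$ in $\Lambda\otimes\C$ is the sum of the multiplicities of $r$ and $\bar r$ in $\rho$. Subtracting the two sectors gives
\begin{equation}
m(r^\sigma)+m(\overline{r^\sigma})=m(r)+m(\bar r)\qquad\text{for all }\sigma\in{\rm Gal}(\overline\Q/\Q).
\label{eq:galois}
\end{equation}
If $r$ occurs among the families, then so does a member of each set $\{r^\sigma,\overline{r^\sigma}\}$. Let $\Q(r)$ be the field generated by the traces of $r$. The number of these sets is the degree of its real subfield, so
\begin{equation}
N\;\geq\;d\,[\Q(r)\cap\mathbb{R}:\Q].
\label{eq:bound}
\end{equation}
The individual Hodge numbers have dropped out. For $N=3$ and $d\geq 2$ we obtain
\begin{equation}
\Q(r)\ \text{is $\Q$ or an imaginary quadratic field.}
\label{eq:field}
\end{equation}
In particular, $|\tr r(g)|^2$ is rational for every $g\in G$.

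The same reasoning restricts the $R$-symmetry. Suppose that $\chi$ has order $n$ and that $\rho$ contains $s$ singlets, trivial or not. All $\varphi(n)$ conjugates of $\chi$ occur in Eq.~(\ref{eq:rep}), so
\begin{equation}
\varphi(n)\leq2+2s ,
\end{equation}
where $\varphi$ is Euler's function. If $s=0$, as for a triplet with $h=3$, then $n\in\{1,2,3,4,6\}$. In this case $H^{3,0}\oplus H^{0,3}$ is exactly the subspace fixed by the commutator subgroup $G'$. It is therefore defined over $\Q$, and the vacuum is a rank-two attractor point in the sense of Ref.~\cite{Moore}.

\subsection{Flavor groups of three families}
\label{sec:groups}

Family-independent phases do not affect the flavor structure. For a multiplet $r$ of dimension $d$ we therefore define $\Gf$ as the image of $r(G)$ in $PU(d)$. We write $\mu_n$ for the group of $n$-th roots of unity, $\omega=e^{2\pi i/3}$, and $D_n$ for the dihedral group of order $2n$.

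If the families form a doublet and a singlet, the doublet defines a finite subgroup of $PU(2)=SO(3)$. A rotation by $\alpha$ has $|\tr|^2=2+2\cos\alpha$. This is rational only for rotations of order $1,2,3,4$ or $6$. Hence $\Gf$ is a subgroup of $D_6$ or $S_4$.

Now let $r$ be an irreducible triplet. Choose an imaginary quadratic field $\K\supset\Q(r)$. Let $M_n\subset PU(3)$ be the image of the group of monomial matrices with non-zero entries in $\mu_n$:
\begin{equation}
M_n=(\mu_n^3/\mu_n)\rtimes S_3\simeq\Z_n^2\rtimes S_3,\qquad M_2=S_4,\qquad M_4=\Delta(96).
\end{equation}
We use the classical list of finite irreducible subgroups of $PU(3)$ \cite{MBD}. Such a group either permutes three independent lines in $\C^3$ transitively, or is one of the six primitive groups
\begin{equation}
A_5,\quad A_6,\quad PSL(2,7),\quad \Sigma(36)\subset\Sigma(72)\subset\Sigma(216).
\end{equation}
The last three are $\Z_3^2\rtimes\Z_4$, $\Z_3^2\rtimes Q_8$ and $\Z_3^2\rtimes SL(2,\F_3)$, where $Q_8$ is the quaternion group of order 8. Both $A_5$ and $A_6$ contain an icosahedral rotation with $|\tr|^2=(3+\sqrt5)/2$, so they violate (\ref{eq:field}).

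It remains to treat the case in which $H=r(G)$ permutes three lines. Let $D\subset H$ be the subgroup fixing each line. It acts on the lines by characters $\lambda_1,\lambda_2,\lambda_3$, which $H$ permutes transitively. They are thus all equal or all distinct. If they were equal, $\Gf$ would have at most six elements, and $H$ could not span the nine-dimensional matrix algebra. So they are distinct.

The group ${\rm Gal}(\overline\Q/\K)$ fixes $\lambda_1+\lambda_2+\lambda_3$. It therefore permutes the $\lambda_i$, and this action commutes with that of $H$. There are two possibilities.

\begin{enumerate}
\item \emph{The Galois action is trivial.} Then $\lambda_1$ takes values in $\K$. If $g\in H$ fixes the first line, its eigenvalue on that line is
\begin{equation}
\frac1{|D|}\sum_{x\in D}\overline{\lambda_1(x)}\,\tr(gx)\in\K .
\end{equation}
The roots of unity of $\K$ form a subgroup of $\mu_n$ with $n=4$ or $6$. Take $e_1$ on the first line and $e_i=g_ie_1$ on the others, with $g_i\in H$. In this basis every non-zero matrix entry of $H$ is an eigenvalue of the above kind. Hence $\Gf\subset M_4$ or $\Gf\subset M_6$.

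\item \emph{The Galois action is non-trivial.} A transitive subgroup of $S_3$ with non-trivial centralizer is $\Z_3$, and its centralizer is $\Z_3$. So $H/D=\Z_3$, and the $\lambda_i$ form one Galois orbit. They have the same kernel, which is then trivial. Thus $D$ is generated by $\diag(\zeta,\zeta^k,\zeta^{k^2})$, where $\zeta$ is a primitive $n$-th root of unity and $k$ has order 3 modulo $n$. From $[\K(\zeta):\K]=3$ we get $\varphi(n)=6$, so $n=7,14,9$ or $18$.

After rescaling the basis, $H$ is generated by $D$ and a multiple of the cyclic permutation matrix. For $n=7,14$ this gives $\Gf=T_7=\Z_7\rtimes\Z_3\subset PSL(2,7)$. For $n=9,18$, $\zeta^{k-1}$ is a primitive cube root of unity. The generator of $D$ is then a multiple of $\diag(1,\omega^{\pm1},\omega^{\mp1})$, and $\Gf=\Z_3^2\subset M_6$.
\end{enumerate}

\subsection{Constraint from unimodularity}
\label{sec:unimod}

So far we have used only $\Lambda\otimes\Q$. The integral structure removes two more groups when the triplet $r$ is accompanied in $\rho$ by singlets alone. Assume that this is the case and that $\Gf\supset\Sigma(72)$. We derive a contradiction.

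Let $\Lambda_1\subset\Lambda$ be the sublattice fixed by $G'$ and $\Lambda_2$ its orthogonal complement, so that $\Lambda_2\otimes\C=r\oplus\bar r$. A star denotes the dual lattice. Since $\Lambda$ is unimodular, the two orthogonal projections give equivariant isomorphisms
\begin{equation}
\Lambda_2^*/\Lambda_2\simeq\Lambda/(\Lambda_1\oplus\Lambda_2)\simeq\Lambda_1^*/\Lambda_1 .
\end{equation}
Hence $G'$ acts trivially on $\Lambda_2^*/\Lambda_2$.

The preimage of $\Sigma(72)$ in $SU(3)$ is $\Delta(27)\rtimes Q_8$. The elements of order 4 in $Q_8$ have trace $1$, and its central involution $z$ has trace $-1$. Commutators are insensitive to phases, so $r(G')$ contains $z$ and $\omega\mathbf 1$. By (\ref{eq:field}), $\Q(r)=\Q(\omega)$. For each $x\in Q_8$, some multiple $\lambda x$ lies in $r(G)$. Its trace shows that the root of unity $\lambda$ lies in $\Q(\omega)$, so $\lambda=\pm\omega^k$. Therefore $Q_8\subset\pm r(G)$, and $Q_8$ acts on $\Lambda_2$ preserving the form.

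The element $\omega\mathbf 1$ makes $\Lambda_2$ a free $\Z[\omega]$-module of rank 3. Put $\theta=\omega-\omega^{-1}$, so that $\theta^2=-3$ and $\langle\theta x,x'\rangle=-\langle x,\theta x'\rangle$. Then
\begin{equation}
b(x,x')=\langle x,\theta x'\rangle \bmod 3
\end{equation}
is a $Q_8$-invariant symmetric form on $V=\Lambda_2/\theta\Lambda_2\simeq\F_3^3$.

The class of $x$ lies in the radical $V_0$ of $b$ precisely when $\theta^{-1}x\in\Lambda_2^*$. So $V_0$ embeds equivariantly in $\Lambda_2^*/\Lambda_2$, and $z$ acts trivially on $V_0$. On $V$ the involution $z$ has trace $-1\neq3$ in $\F_3$, so it has an eigenvalue $-1$. Thus $z$ acts non-trivially on $V/V_0$. Every non-trivial normal subgroup of $Q_8$ contains $z$, so $Q_8$ acts faithfully on this non-degenerate orthogonal space of dimension at most 3.

It follows that $Q_8\subset O(3,\F_3)\simeq\Z_2\times S_4$. A Sylow 2-subgroup $\Z_2\times D_4$ of this group has four elements of order 4, whereas $Q_8$ has six. This is the contradiction.

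We have now proved parts (a)--(c) of our main result. Part (d) is proved in Sec.~\ref{sec:sharp}.

\begin{result}
\label{res:main}
Let an unbroken group of symplectic modular transformations act on three families through a non-Abelian group, for any Hodge numbers and at any non-singular point.
\begin{itemize}
\item[(a)] If the families contain a doublet, its group $\Gf$ is a subgroup of $D_6$ or $S_4$.
\item[(b)] If they form an irreducible triplet, $\Gf$ is conjugate to a subgroup of
\[
M_4=\Delta(96),\qquad M_6=\Z_6^2\rtimes S_3,\qquad PSL(2,7),\qquad\text{or}\qquad\Sigma(216).
\]
\item[(c)] The groups $\Sigma(72)$ and $\Sigma(216)$ require a second non-singlet multiplet in the sector of the triplet, and hence $h\geq5$. For $h=3$, the last group in (b) can be replaced by $\Sigma(36)$.
\item[(d)] All these bounds are attained by unimodular lattices with local prepotentials: $\Sigma(216)$ with Hodge numbers $5$ and $2$, and the other groups with ${\cal R}=\rho$ and $h=3$.
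\end{itemize}
\end{result}

For a triplet, $|\Gf|$ thus divides $96$, $168$ or $216$. The image of $\Delta(3n^2)$ in $PU(3)$ has order $n^2$ if $3$ divides $n$, and $3n^2$ otherwise. Only $n=2,3,4,6$ survive, and the same follows for $\Delta(6n^2)$. Table~\ref{tab} lists the groups commonly used in model building.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{6.3cm}ll}\toprule
Group, with a faithful triplet & Three families & Cubic coupling\\ \midrule
$A_4$, $S_4$, $\Delta(27)$, $\Delta(54)$, $\Delta(48)$, $\Delta(96)$, $\Delta(108)$, $\Delta(216)$, $\Sigma(81)$, $T_7$, $\Sigma(36\times3)$ & allowed & allowed\\
$PSL(2,7)$ & allowed & zero\\
$\Sigma(72\times3)$, $\Sigma(216\times3)$ & only for $h\geq5$ & zero\\
$A_5$, $\Sigma(360\times3)$, $T_{13}$, $T_{19}$, and $\Delta(3n^2)$, $\Delta(6n^2)$ with $n=5$ or $n\geq7$ & excluded & \\ \bottomrule
\end{tabular}
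\caption{Triplet flavor groups in the standard embedding. ``Allowed'' has the meaning of Result~\ref{res:main}(d). The last column follows from Secs.~\ref{sec:CP} and \ref{sec:sharp}.}
\label{tab}
\end{table}

\subsection{Yukawa couplings and CP}
\label{sec:CP}

On an irreducible triplet, Schur's lemma fixes the matter metric up to scale. Suppose that the cubic coupling $y$ of the triplet is non-zero. The curve $y=0$ in $\mathbb{P}^2$ is invariant under $\Gf$, and $\Gf$ fixes no point and no line. The curve therefore has no multiple component and cannot have exactly one or two singular points. It is a triangle or it is smooth.

For a triangle, $G$ permutes the three vertices. Averaging a Hermitian form that is diagonal in the corresponding basis shows that the matter metric is diagonal too.

For a smooth curve we use the following classical facts \cite{AD}. Every smooth cubic can be brought to the Hesse form written below. Two such cubics are projectively equivalent if and only if their $j$-invariants agree, and every equivalence between them lies in $\Sigma(216)\subset PU(3)$. The group of self-equivalences is $\Z_3^2\rtimes\Z_k$, where $k=4$ for $j=1728$, $k=6$ for $j=0$, and $k=2$ otherwise. In particular $G$ is unitary in Hesse coordinates, so they are orthonormal up to a common scale.

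For canonically normalized fields we thus have
\begin{equation}
y=\kappa A^1A^2A^3\qquad\text{or}\qquad y=\kappa\Big(\sum_i(A^i)^3-3\psi A^1A^2A^3\Big).
\label{eq:yuk}
\end{equation}
Neither form is compatible with $PSL(2,7)$, $\Sigma(72)$ or $\Sigma(216)$.

The coupling conserves CP if $\overline{y(U\bar A)}=y(A)$ for some unitary $U$. This always holds for the triangle. For a smooth cubic it requires $j=\bar j$. Conversely, if $j$ is real, a unitary matrix representing an element of $\Sigma(216)$ satisfies the condition up to a factor. The factor is a phase, because the norm of the tensor $y$ is preserved, and it can be absorbed in $U$. Since $j=0$ and $j=1728$ are real, we obtain the following.

\begin{result}
If a triplet of families has a non-zero cubic coupling, then $\Gf$ is a subgroup of $M_4$, $M_6$, $T_7$ or $\Sigma(36)$, and the coupling has the form (\ref{eq:yuk}). This coupling can violate CP only if $\Gf$ is the image of $\Delta(27)$ or $\Delta(54)$.
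\end{result}

The special role of $\Delta(27)$ in CP violation is known in field theory \cite{BGG,Chen}.

\subsection{Finite modular groups}
\label{sec:modular}

In modular flavor models the finite group is broken by a modulus $\tau$, and matter fields transform by $(c\tau+d)^w r(\gamma)$. To describe this situation, let $\Gamma$ be a group of symplectic modular transformations of one sector. Suppose that it maps to $SL(2,\Z)$ with finite kernel and finite-index image, and that $u(\tau)$ is a holomorphic $\Gamma$-equivariant curve in moduli space.

We assume that the modular symmetry is of the kind found on toroidal orbifolds: under some torsion-free normal subgroup $\Gamma_0\subset\Gamma$ of finite index, $\Lambda\otimes\Q$ is a direct sum of representations $V_m={\rm Sym}^m\Q^2$. These remain absolutely irreducible under $\Gamma_0$, so
\begin{equation}
\Lambda\otimes\Q=\bigoplus_mV_m\otimes U_m,\qquad U_m={\rm Hom}_{\Gamma_0}(V_m,\Lambda\otimes\Q).
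\label{eq:sl2}
\end{equation}
Each $U_m$ is a rational representation of the finite modular group $\Gamma/\Gamma_0$.

Both $\Lambda$ and $V_m$ are polarized variations of Hodge structure on the modular curve of $\Gamma_0$, and $V_m$ has the types $(m,0),\dots,(0,m)$. The theorem of the fixed part \cite{Schmid} states that, over such an algebraic curve, the Hodge components of a global flat section are flat. Applied to ${\rm Hom}(V_m,\Lambda)$, it gives $U_m$ a constant, $\Gamma$-invariant Hodge decomposition of weight $3-m$ that is compatible with Eq.~(\ref{eq:sl2}).

Let $r\subset U_m^{a,b}$ be irreducible with $\dim r\geq2$. Then $V_m\otimes r$ contains each of the types $(a+m,b),\dots,(a,b+m)$ at least twice. Since $h^{3,0}=1$, only the types $(2,1)$ and $(1,2)$ are available. Hence $m\leq1$, and the non-singlet matter fields lie in
\begin{equation}
U_0^{2,1}\qquad\text{or}\qquad V_1^{1,0}\otimes U_1^{1,1}.
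\end{equation}

The line $H^{3,0}$ is $V_k^{k,0}$ times a singlet for some $k\leq3$, so $e^{-K}\propto({\rm Im}\,\tau)^k$. The matter metric is proportional to $e^{2K/3}$ times the Hodge metric of $H^{2,1}$. The non-singlet fields therefore have metric $({\rm Im}\,\tau)^w$ and modular weight
\begin{equation}
w=m-\frac{2k}{3},\qquad m=0,1 .
\end{equation}
For $k=1$ and $m=0$ this is the weight $-2/3$ of the twisted fields on $T^6/\Z_3$.

Suppose now that there is exactly one triplet $r$ of a given weight. For $m=0$ the triplets in $U_0$ are $r$ and $\bar r$. Rationality of $U_0$ gives (\ref{eq:field}), and Sec.~\ref{sec:groups} applies. For $m=1$ the only triplet in $U_1$ is $r$, so its character is rational. An odd-dimensional irreducible representation with real character is orthogonal. Thus $\Gf\subset SO(3)$, and it is $A_4$ or $S_4$.

\begin{result}
Under the above assumption, a triplet that is the only one of its modular weight in its sector obeys Result~\ref{res:main}(b). If $m=1$, its group is $A_4$ or $S_4$.
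\end{result}

Ref.~\cite{Toorop} lists triplets of the finite modular groups at the levels $3,4,5,7,8,16$, and all six levels appear on magnetized orbifolds \cite{KKU}. Here the triplets of level $5$ and level $16$, with groups $A_5$ and $\Delta(384)$, cannot occur without a Galois partner.

\section{Examples}
\label{sec:3}

In Sec.~\ref{sec:sharp} we prove Result~\ref{res:main}(d). Sec.~\ref{sec:LV} treats the large volume regime, including the smooth three-parameter examples of Ref.~\cite{IKO}. Secs.~\ref{sec:Z2Z2} and \ref{sec:octic} give compact threefolds with exact triplets.

\subsection{Lattices and prepotentials attaining the classification}
\label{sec:sharp}

Suppose that a finite group $G$ acts on a unimodular lattice and preserves a polarized decomposition (\ref{eq:hodge}). Let $C$ be a cubic form, possibly zero, with $C(\rho x)=\chi C(x)$. Take a basis $e_0$ of $H^{3,0}$, a basis $e_i$ of $H^{2,1}$, and the dual basis $f^I$ of $H^{0,3}\oplus H^{1,2}$. Define
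\begin{equation}
\Pi=X^Ie_I+{\cal F}_If^I,\qquad {\cal F}=i\,\frac{C(X^1,\dots,X^h)}{X^0}.
\label{eq:local}
\end{equation}
The function ${\cal F}$ is $G$-invariant, so every element of $G$ satisfies Eq.~(\ref{eq:duality}). At $X^i=0$ the function vanishes together with its first two derivatives. The Hodge decomposition there is thus the given one, the metric is positive nearby, and $y\propto C$. It remains to supply the lattices.

A principally polarized abelian variety with a $G$-action provides a unimodular summand $H^1$. We regard its $(1,0)$-forms as part of $H^{2,1}$. For an elliptic curve we may instead regard them as $H^{3,0}$, after reversing the sign of the form.

\begin{enumerate}
\item \emph{$M_4$ and $M_6$.} Let $E$ be the elliptic curve with automorphism group $\mu_n$, $n=4$ or $6$. Take $\Lambda=H^1(E)\oplus H^1(E^3)$. Let $G=\mu_n^3\rtimes S_3$ act on $E^3$ by monomial matrices, and on $E$ by the product $\chi$ of their non-zero entries. Then $C=x_1x_2x_3$ is admissible.

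\item \emph{$PSL(2,7)$.} Take the Jacobian of the Klein quartic $x_1^3x_2+x_2^3x_3+x_3^3x_1=0$, with $\chi=1$ and $C=0$. For the subgroup $T_7$ one may take $C=x_1x_2x_3$.

\item \emph{$\Sigma(36)$ and $\Sigma(216)$.} The lattices are constructed by gluing in Appendix~\ref{app}. For $\Sigma(36)$ we obtain $h=3$ and $C\neq0$. For $\Sigma(216)$ we obtain $\rho_{\rm cs}=\mathbf3\oplus\mathbf2$ and $\bar\rho_{\rm ks}=\mathbf2$.

\item \emph{Doublets.} The automorphism groups of the genus-two curves $y^2=x^6-1$ and $y^2=x^5-x$ act on the $(1,0)$-forms with projective images $D_6$ and $S_4$. Add two elliptic curves with trivial action and take $C=0$.
\end{enumerate}
This completes the proof of Result~\ref{res:main}.

The triplet examples with $h=3$ also admit CP. In each of them, complex conjugation of the defining data is an involution $c$ of $\Lambda$ that reverses the form and normalizes $G$. The antilinear map $\Pi\to c\,\overline\Pi$ fixes a basis $e_I$ in which $C$ is real, and it sends $f^I$ to $-f^I$. It therefore preserves the periods (\ref{eq:local}). So the structure $G\rtimes\Z_2^{\rm CP}\subset GSp(8,\Z)$ of Ref.~\cite{IKO} is available for each of the four triplet groups $M_4$, $M_6$, $PSL(2,7)$ and $\Sigma(36)$.

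\subsection{Large volume regime}
\label{sec:LV}

Take K\"ahler moduli $t^a=b^a+i\lambda J^a$, with $b$ bounded, $J$ in a compact subset of the K\"ahler cone, and $\lambda\to\infty$. For a lattice vector $(p^0,p^a,q_a,q_0)$, in the gauge $X^0=1$,
\begin{equation}
Z=\hat q_0+i\lambda\,\hat q_aJ^a-\frac{\lambda^2}{2}\kappa_{abc}\,\hat p^aJ^bJ^c+\frac{i\lambda^3}{6}\,p^0\kappa_{abc}J^aJ^bJ^c+\cdots .
\end{equation}
Each hatted charge is the integer charge plus a real combination of the charges that precede it in the list. This absorbs $b$ and the real polynomial terms of the prepotential. The dots stand for the $\zeta(3)$ term, which is a constant times $p^0$, and for exponentially small terms.

In the variables $(\lambda^{3/2}p^0,\lambda^{1/2}\hat p^a,\lambda^{-1/2}\hat q_a,\lambda^{-3/2}\hat q_0)$, the norm (\ref{eq:norm}) converges to that of the cubic prepotential at $t=iJ$, which is positive definite. The first non-zero group of integer charges is not shifted. Hence, for some $\epsilon>0$ and all large $\lambda$:
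\begin{itemize}
\item a vector with $(p^0,p^a)\neq0$ has $\|q\|^2\geq\epsilon\lambda$;
\item a vector with $p^0=p^a=0$ and $q_a\neq0$ has $\|q\|^2\geq\epsilon\lambda^{-1}$;
\item the basis vectors along $q_a$ and $q_0$ have $\|q\|^2=O(\lambda^{-1})$ and $O(\lambda^{-3})$, respectively.
\end{itemize}

An unbroken symmetry preserves the norm. It must then preserve the $q_0$ axis and the sublattice $p^0=p^a=0$. By Eq.~(\ref{eq:duality}) it has $f=\pm1$ and acts as
\begin{equation}
t\to Bt+n,\qquad B\in GL(h,\Z),\quad n\in\Z^h .
\end{equation}
Since it fixes the vacuum, $BJ=J$. The matter field along $J$ is therefore a singlet. For $h=3$ the matrices $B$ act faithfully, with integer traces, on an invariant plane complementary to $J$. They form a subgroup of $D_4$ or $D_6$.

The first two smooth three-parameter examples of Ref.~\cite{IKO} have the classical prepotential $t^1t^2t^3$. Its $S_4$ symmetry contains $(t^1,t^2,t^3)\to(-t^1,-t^3,t^2)$, which leaves the K\"ahler cone. Only the permutation subgroup $S_3$ preserves the cone. The argument above shows that no other modular transformation can restore the triplet at large volume.

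\subsection{Resolved $T^6/(\Z_2\times\Z_2)$ orbifold}
\label{sec:Z2Z2}

Exact triplets do occur in the interior of moduli space, as a familiar example shows. Consider $E^3/(\Z_2\times\Z_2)$, where the group changes the signs of two coordinates. We use the crepant resolution by the equivariant Hilbert scheme \cite{BKR}. It is canonical, so automorphisms normalizing $\Z_2\times\Z_2$ lift to it. It has $(h^{1,1},h^{2,1})=(51,3)$ and $H^3=H^1(E)^{\otimes3}$ over $\Q$.

Let $E$ have automorphism group $\mu_n$. The element $(a_1,a_2,a_3)\in\mu_n^3$ acts by
\begin{equation}
\chi=a_1a_2a_3,\qquad \rho=\chi\,\diag(a_1^{-2},a_2^{-2},a_3^{-2}),
\end{equation}
and $S_3$ permutes the factors. For $n=4$ the three $\overline{27}$ fields have $\Gf=S_4$, and $\chi$ has order 4. For $n=6$ they have $\Gf=M_3$, and $\chi$ has order 6. The group $M_3$ contains the images of $\Delta(27)$, $\Delta(54)$ and $\Sigma(81)$. The sign changes in $S_4$ now arise from $u\to-1/u$ at $u=i$.

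\subsection{A double octic with a single $PSL(2,7)$ triplet}
\label{sec:octic}

The representation of $SL(2,\F_7)$ induced from the quadratic character of its Borel subgroup is monomial and splits as $\C^8=\mathbf4\oplus\bar{\mathbf4}$. The eight coordinates $w_\alpha$, $\alpha\in\mathbb{P}^1(\F_7)$, define eight planes in $\mathbb{P}(\mathbf4)=\mathbb{P}^3$.

No four of these planes meet. To see this, suppose that a vector in $\mathbf4$ has four vanishing coordinates. By transitivity we may assume that one of them is $w_\infty$. The subspace $w_\infty=0$ of $\mathbf4$ is three-dimensional and invariant under the translations of $\F_7$, so it is spanned by three Fourier modes. By Chebotarev's theorem \cite{SL}, all minors of a Fourier matrix of prime size are non-zero. The vector therefore vanishes.

The double cover of $\mathbb{P}^3$ branched along eight planes in general position has a CY resolution with $h^{2,1}=9$, and its deformations are those of the planes \cite{GSSZ}. The cover is also the quotient of the smooth threefold $\{x\in\mathbb{P}^7:(x_\alpha^2)\in\mathbf4\}$ by even sign changes. The Hilbert scheme thus gives a resolution to which the symmetries lift.

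The arrangements are parametrized by the Grassmannian $Gr(4,8)$ modulo rescalings of the coordinates. The rescalings transform in the $\mathbf7$, so the tangent space is
\begin{equation}
\chi^{-1}\rho=\bar{\mathbf4}\otimes\bar{\mathbf4}-\mathbf7=(\mathbf3+\mathbf6+\mathbf7)-\mathbf7=\mathbf3+\mathbf6 .
\end{equation}
This is not a three-family model. It shows that a primitive group can act on a compact threefold with exactly one triplet of $\overline{27}$ fields, which Eq.~(\ref{eq:galois}) forbids for $A_5$.

\section{Conclusions and discussions}
\label{sec:con}

We have sharpened the inclusion $\Gf\subset Sp(2h+2,\Z)$ of Ref.~\cite{IKO} to a finite list for three families. The list does not depend on the threefold, its Hodge numbers or its instanton numbers. An irreducible triplet requires a subgroup of $\Delta(96)$, $\Z_6^2\rtimes S_3$, $PSL(2,7)$ or $\Sigma(216)$, and for $h=3$ the last group is reduced to $\Sigma(36)$. No argument based only on the lattice and local special geometry can shorten these lists. The cubic coupling of a triplet can violate CP only for $\Delta(27)$ and $\Delta(54)$.

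Two questions remain open.

\begin{itemize}
\item Compact realizations

Result~\ref{res:main}(d) constructs lattices and local prepotentials, and does not construct threefolds. With $h=3$ we have compact examples only for subgroups of $S_4$ and $M_3$. We have no example with Euler number $\pm6$ whose net families form an irreducible triplet. Global properties of CY moduli spaces might exclude further groups.

\item Wilson lines and other bundles

With a Wilson line of order $n$, the relevant cohomology is defined over $\Q(e^{2\pi i/n})$, and Galois partners can lie in different gauge representations. For a general gauge bundle the matter fields are not tied to the period lattice. Our classification does not cover these cases, and they are the natural places to look for the groups excluded in Table~\ref{tab}.
\end{itemize}

\appendix

\section{Unimodular lattices for $\Sigma(36)$ and $\Sigma(216)$}
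\label{app}

We use the standard gluing construction; see Ref.~\cite{Nikulin} for symmetric forms. Suppose that the discriminant groups $L^*/L$ and $L'^*/L'$ are identified by an equivariant isomorphism that reverses the induced $\Q/\Z$-valued forms. The preimage of its graph in $L^*\oplus L'^*$ is an invariant integral lattice. It contains $L\oplus L'$ with index $|L^*/L|$, so it is unimodular.

\paragraph{The triplet lattice.}
Let $\theta=\omega-\bar\omega$, and define on $\C^3$
\begin{equation}
\langle x,x'\rangle=\frac1\theta\sum_k\left(x_k\bar x'_k-\bar x_kx'_k\right).
\end{equation}
This form is unimodular on $\Z[\omega]^3$, and $\langle x,ix\rangle$ is definite. The sublattice $L=\{x\in\Z[\omega]^3:\sum_kx_k\equiv0\bmod\theta\}$ has index 3. Its discriminant group $L^*/L\simeq\F_3^2$ is generated by
\begin{equation}
e=(1,0,0),\qquad v=\frac1\theta(1,1,1),\qquad\text{with}\quad\langle e,v\rangle=\frac23 .
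\end{equation}

The cyclic permutation and $\diag(1,\omega,\omega^2)$ generate $\Delta(27)$. They preserve $L$ and act trivially on $L^*/L$. The unitary matrix
\begin{equation}
\Phi=\frac1\theta\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}
\end{equation}
maps each standard basis vector into $v+L$, and satisfies $\Phi e=v$ and $\Phi v=-e$. It thus preserves $L^*$ and $L$. The matrix $\diag(1,1,\omega)$ also preserves $L$. Projectively, $\Delta(27)$ and $\Phi$ generate $\Sigma(36)$, and adding $\diag(1,1,\omega)$ gives $\Sigma(216)$ \cite{AD}. The two eigenspaces of multiplication by $i$ on $L\otimes\C$ are assigned the types $(2,1)$ and $(1,2)$, in the order required by positivity.

\paragraph{The group $\Sigma(36)$.}
Take a real plane with basis $a,b$ and $\langle a,b\rangle=1/3$. Let $L'=3\Z a+3\Z b$, so that $L'^*=\Z a+\Z b$. Let $\Delta(27)$ act trivially, and set $\Phi a=b$ and $\Phi b=-a$. Since $\langle e+a,v+b\rangle=1$, the lattice
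\begin{equation}
\Lambda=(L\oplus L')+\Z(e+a)+\Z(v+b)
\end{equation}
is invariant and unimodular of rank 8. We take $H^{3,0}$ to be the eigenline of $\Phi$ in $L'\otimes\C$ selected by positivity. Then $\chi(\Phi)$ is $i$ or $-i$.

The cubics $P_1=\sum_kx_k^3$ and $P_2=x_1x_2x_3$ are $\Delta(27)$-invariant, and
\begin{equation}
P_1\circ\Phi=\theta^{-3}(3P_1+18P_2),\qquad P_2\circ\Phi=\theta^{-3}(P_1-3P_2).
\end{equation}
This action has both eigenvalues $\pm i$, with real eigenvectors. One of them is a non-zero real cubic with $C(\rho x)=\chi C(x)$. The involution $c$ of Sec.~\ref{sec:sharp} is complex conjugation on $\C^3$ combined with $(a,b)\to(a,-b)$.

\paragraph{The group $\Sigma(216)$.}
Let ${\cal O}$ be the ring of Hurwitz quaternions. Its unit group $T'$ acts by left multiplication. For an imaginary quaternion $\nu$ define
\begin{equation}
\langle x,x'\rangle_\nu=2\,{\rm Re}(x\nu\bar x').
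\end{equation}
This form is alternating and $T'$-invariant, with determinant $4|\nu|^4$ on ${\cal O}$. Right multiplication by $\nu/|\nu|$ is an invariant complex structure $I$, and $\langle x,Ix\rangle_\nu=2|\nu||x|^2$ is definite. We assign the types $(2,1)$ and $(1,2)$ to its eigenspaces. Each of them is the self-conjugate doublet $\mathbf2$ of $T'$.

The form is integral for
\begin{equation}
\nu_1=\tfrac12(\mathbf i+\mathbf j),\qquad\nu_3=\tfrac12(\mathbf i+\mathbf j+2\mathbf k),
\end{equation}
with determinants $1$ and $9$. For $\nu_3$ the discriminant group is $\F_3^2$. The group $T'$ acts on it faithfully, because $-1$ acts non-trivially and lies in every non-trivial normal subgroup. Hence $T'$ is the full group $SL(2,\F_3)$ of automorphisms of the discriminant form.

Choose any identification of this discriminant group with $L^*/L$ that reverses the forms. Let $G$ be the group generated by $\Delta(27)$, $\Phi$ and $\diag(1,1,\omega)$. Its action on $L^*/L$ now defines a homomorphism $G\to T'$, for which the identification is equivariant. Gluing $L$ to $({\cal O},\nu_3)$ gives a unimodular lattice $\Lambda_{10}$ of rank 10. Finally set
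\begin{equation}
\Lambda_{\rm cs}=\Z^2\oplus\Lambda_{10},\qquad\Lambda_{\rm ks}=\Z^2\oplus({\cal O},\nu_1),
\end{equation}
where each $\Z^2$ has trivial $G$-action and carries $H^{3,0}\oplus H^{0,3}$. Then $\rho_{\rm cs}=\mathbf3\oplus\mathbf2$ and $\bar\rho_{\rm ks}=\mathbf2$, so ${\cal R}=\mathbf3$.

\end{document}
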